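\documentclass{article}
\usepackage{amsmath,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{\hfill\rule{0.5em}{0.75em}\end{trivlist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rg}{\operatorname{range}}

\title{False Discoveries of the Newman--Keuls Procedure: An Exact Inequality, and Control for Arbitrarily Spaced Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Newman--Keuls procedure compares $k$ means by testing every range at the same level $\alpha$. It does not control the family-wise error rate, but it is conjectured to control the false discovery rate (FDR). Shaffer (2007) proved control for well separated groups of equal means, and studied other spacings by simulation. We prove an inequality that ties each error of the procedure to the correct rejections that must accompany it. It holds for every $k$, every level, every number of error degrees of freedom and every spacing of the means, and for all symmetric log-concave errors.

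The inequality proves the conjecture whenever no three means are equal, and whenever at most $k/2$ of the pairwise null hypotheses are true. For an arbitrary configuration it gives control at level $\alpha$ when each wrongly split group counts as one false discovery. It also bounds the ordinary FDR by $\alpha k/(2\sqrt{k-1})$. We do not settle the conjecture for all configurations.
\end{abstract}

\section{Introduction}

Comparing all pairs among $k$ treatment means is one of the oldest problems of multiple testing. Let $R$ be the number of pairs declared different, and let $V$ be the number of those whose true means are equal. Two standard error measures are the family-wise error rate and the false discovery rate of Benjamini and Hochberg~\cite{bh}:
\[
FWER=P(V>0),\qquad FDR=E\Big(\frac{V}{\max(R,1)}\Big).
\]

The procedure of Newman~\cite{newman} and Keuls~\cite{keuls} predates the second measure by decades. It tests the range of all the sample means, then the ranges of successively shorter stretches, always at level $\alpha$. If the true means form $\lfloor k/2\rfloor$ distant pairs, then each pair is in effect tested at level $\alpha$ without correction. The FWER is therefore not controlled.

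In that example, however, the procedure also makes many correct rejections, which suggests that it controls the FDR. It is presented as an FDR method in the textbook of Oehlert~\cite{oehlert}. Shaffer~\cite{shaffer} proved control when the groups of equal means are well separated and the statistics of different groups are independent. She also reported simulations supporting control for other spacings. We refer to the statement that $FDR\le\alpha$ for all means as the \emph{Newman--Keuls conjecture}.

The usual tools do not apply to this question. The critical values depend on the ranks of the observations and not on the number of rejections. Moreover, pairwise differences fail the positive regression dependence condition of~\cite{by}, as discussed by Yekutieli~\cite{yekutieli}.

In this paper we treat arbitrary spacings through a trade-off between the level of a test and the number of correct rejections it brings. Consider a group of equal means and one further mean. If the further observation falls inside the range of the group, it raises the critical value. If it falls outside, then any error in the group forces a correct rejection. We show that these two effects balance exactly, and that a group of size $n$ can be charged the share $n/k$ of the level. The analytic input is Anderson's inequality~\cite{anderson}.

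Our result falls short of the full conjecture. It charges each group for its first false rejection, and additional false rejections inside a group of three or more cost an extra factor. The smallest configuration that we do not cover has five means, in groups of sizes three and two.

Section~\ref{sec:nk} describes the procedure and its deterministic properties. Section~\ref{sec:main} gives the main inequality and derives the error bounds from it. Two technical lemmas are proved in the Appendix.

\section{The Newman--Keuls Procedure}
\label{sec:nk}

\subsection{Notation and Assumptions}

We observe $X_i=\mu_i+Z_i$ for $i=1,\ldots,k$, where $k\ge2$, together with a scale estimate $S$. The null hypothesis for the pair $\{i,j\}$ is $\mu_i=\mu_j$.

\begin{assumption}
\label{ass}
The errors $Z_1,\ldots,Z_k$ are independent and have a common even, log-concave density $f$. The variable $S$ is positive and independent of the errors.
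\end{assumption}

This covers the balanced normal one-way layout. There $Z_i\sim N(0,\sigma^2)$ and $S^2\sim\sigma^2\chi^2_\nu/\nu$ for any $\nu\ge1$, or $S=\sigma$ if the variance is known. Assumption~\ref{ass} is in force throughout. Ties among the $X_i$ have probability zero and are ignored.

For a set $C$ of indices write $\rg(X_C)=\max_{i\in C}X_i-\min_{i\in C}X_i$. Fix $\alpha\in(0,1)$. For $2\le p\le k$ let $q_p$ be the smallest number such that
\begin{equation}
\label{eq:q}
P\big(\rg(Z_{\{1,\ldots,p\}})>q_pS\big)=\alpha .
\end{equation}
Adding an observation cannot shorten a range, so $q_2\le q_3\le\cdots\le q_k$. In the normal layout these are the usual studentized range quantiles, which do not depend on $\sigma$.

A \emph{group} is a maximal set of at least two indices with equal means. We denote the size of a group $C$ by $n_C$. We also write $k_0=\sum_Cn_C$ for the number of tied means, and $m_0=\sum_C\binom{n_C}{2}$ for the number of true null hypotheses.

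\subsection{The Procedure}

\begin{definition}
\label{def:nk}
Let $X_{(1)}<\cdots<X_{(k)}$ be the ordered observations. The {\em Newman--Keuls procedure} rejects the pair with ranks $r<s$ if and only if
\[
X_{(s')}-X_{(r')}>q_{s'-r'+1}\,S\qquad\text{for all } r'\le r\text{ and } s'\ge s .
\]
\end{definition}

It follows at once that any pair enclosing a rejected pair is also rejected.

Let $C$ be a set of $n\ge2$ indices. We say that $C$ is \emph{split} if some pair within $C$ is rejected. We denote this event by $E_C$, and the number of rejected pairs within $C$ by $V_C$. The remaining indices are classified by
\[
I_C=\Big\{l\notin C:\ \min_{i\in C}X_i<X_l<\max_{i\in C}X_i\Big\},\qquad O_C=k-n-|I_C| .
\]
Thus $I_C$ is the set of other observations inside the range of $C$, and $O_C$ is the number outside it. The next lemma records the two sides of the trade-off.

\begin{lemma}
\label{lem:det}
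On the event $E_C$ the following hold.
\begin{enumerate}
\item[(a)] $\rg(X_C)>q_{n+|I_C|}S$.
\item[(b)] At least $O_C$ rejected pairs have exactly one member in $C$.
\item[(c)] $V_C/R\le (n-1)/(n-1+O_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest and largest members of $C$ enclose a rejected pair, so they form a rejected pair themselves. Their stretch contains $n+|I_C|$ observations. This proves (a).

Let $a$ be the number of members of $C$ that are the lower end of a rejected pair within $C$. Let $b$ be the number that are the upper end of such a pair. Then $1\le a,b\le n-1$ and $V_C\le ab$. By enclosure, an observation below all of $C$ is rejected against each of the $b$ upper ends. Likewise, an observation above all of $C$ is rejected against each of the $a$ lower ends. These pairs are distinct, so at least $O_C\min(a,b)$ rejected pairs have exactly one member in $C$. This proves (b). It also gives
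\[
\frac{V_C}{R}\le\frac{V_C}{V_C+O_C\min(a,b)}\le\frac{ab}{ab+O_C\min(a,b)}=\frac{\max(a,b)}{\max(a,b)+O_C},
\]
and (c) follows.
\end{proof}

\section{Control for Arbitrarily Spaced Means}
\label{sec:main}

\subsection{The Main Inequality}

If the means in $C$ are equal, then Lemma~\ref{lem:det}(a) gives $P(E_C)\le\alpha$. To bound the FDR we need more, namely that $O_C$ is seldom small when $E_C$ occurs. This is not automatic. The event $E_C$ favors a long range, and a long range tends to cover the other observations.

We compare $O_C$ with the count obtained by ranking the observations at random.

\begin{definition}
For $2\le n\le k$, choose an $n$-element subset of $\{1,\ldots,k\}$ uniformly at random. Let $O^*_{n,k}$ be the number of elements of $\{1,\ldots,k\}$ that lie below its minimum or above its maximum.
\end{definition}

\begin{definition}
A function $g$ on the nonnegative integers is {\em completely monotone} if $g(o)=\int_{[0,1]}y^o\,d\rho(y)$ for a finite positive measure $\rho$. Here $0^0=1$.
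\end{definition}

The examples we use are the constant $1$, the indicator of $o=0$, and, for $A\ge1$, the function
\begin{equation}
\label{eq:A}
\frac{A}{A+o}=\int_0^1y^o\,Ay^{A-1}\,dy .
\end{equation}

\begin{theorem}
\label{thm:main}
Let $C$ be a set of $n\ge2$ indices with equal means, and let the other means be arbitrary. For every completely monotone $g$,
\begin{equation}
\label{eq:main}
E\big(\one_{E_C}\,g(O_C)\big)\le\alpha\,E\,g(O^*_{n,k}).
\end{equation}
\end{theorem}

\begin{proof}
By Tonelli's theorem it is enough to consider $g(o)=y^o$ with $y\in[0,1]$. Put $M=k-n$. For each set $T$ of indices disjoint from $C$, let
\[
w(T)=(1-y)^{|T|}\,y^{M-|T|}.
\]
The binomial theorem gives
\begin{equation}
\label{eq:thin}
y^{O_C}=\sum_{T}w(T)\,\one\{T\subseteq I_C\}.
\end{equation}

Define $I_C^*$ and $O_C^*$ in the same way as $I_C$ and $O_C$, but with the errors $Z$ in place of $X$. The ranks of the errors form a uniformly random permutation, so $O^*_C$ has the law of $O^*_{n,k}$.

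Suppose that $E_C$ occurs and $T\subseteq I_C$. By Lemma~\ref{lem:det}(a) and the monotonicity of the critical values, $\rg(X_C)>q_{n+|T|}S$. Lemma~\ref{lem:inside} in the Appendix therefore gives
\[
P(E_C,\ T\subseteq I_C)\le\alpha\,P(T\subseteq I_C^*).
\]
Multiply by $w(T)$ and sum over $T$. By~(\ref{eq:thin}), the left side becomes $E(\one_{E_C}y^{O_C})$. By the same identity applied to $Z$, the right side becomes $\alpha E\,y^{O^*_C}$.
\end{proof}

Equality is possible at both extremes of the spacing, with a different $g$ in each case.

\begin{proposition}
If all $k$ means are equal, then~(\ref{eq:main}) is an equality for $g(o)=\one\{o=0\}$. If the means outside $C$ tend to $+\infty$, then~(\ref{eq:main}) is an equality in the limit for $g=1$.
\end{proposition}

\begin{proof}
In the first case, the event $E_C\cap\{O_C=0\}$ says that the overall range exceeds $q_kS$ and that both extreme observations belong to $C$. By exchangeability these two conditions are independent. Their probabilities are $\alpha$ and $P(O^*_{n,k}=0)$.

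In the second case, with probability tending to one, $C$ occupies the lowest $n$ ranks and every longer stretch that contains $C$ is significant. Then $E_C$ reduces to the event $\rg(X_C)>q_nS$, which has probability $\alpha$.
\end{proof}

\subsection{Counting Each Group Once}

Once one pair in a group has been rejected, the procedure has already made the false claim that the group is not homogeneous. We first consider the error rate that counts this claim once.

\begin{definition}
Let $G$ be the number of groups that are split, and let $U=R-V$ be the number of correct rejections. The {\em grouped FDR} is
\[
gFDR=E\Big(\frac{G}{\max(G+U,1)}\Big).
\]
\end{definition}

Since $G\le V$, we have $gFDR\le FDR$. The two are equal when no three means coincide. If all the means are equal, both reduce to the FWER.

\begin{theorem}
\label{thm:group}
For every $k$, every $\alpha$ and every vector of means,
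\[
gFDR\le\frac{k_0}{k}\,\alpha\le\alpha .
\]
Both inequalities are equalities when all the means are equal.
\end{theorem}

\begin{proof}
Let $C$ be a group. A rejected pair with exactly one member in $C$ is a correct rejection. On $E_C$, Lemma~\ref{lem:det}(b) therefore gives $G+U\ge1+O_C$. Hence
\[
\frac{G}{\max(G+U,1)}\le\sum_C\frac{\one_{E_C}}{1+O_C}.
\]
Apply Theorem~\ref{thm:main} to the function~(\ref{eq:A}) with $A=1$. By Lemma~\ref{lem:moment}, the expectation of the term for $C$ is at most $\alpha n_C/k$. Summing over the groups proves the bound.

If all the means are equal, then $U=0$ and $gFDR=P(R>0)=\alpha$.
\end{proof}

\subsection{The False Discovery Rate}

We now return to the ordinary FDR, in which every false rejection is counted.

\begin{theorem}
\label{thm:fdr}
For every $k$, every $\alpha$ and every vector of means,
\begin{equation}
\label{eq:fdr}
FDR\le\alpha\sum_C\frac{n_C(n_C-1)}{n_C(n_C-2)+k},
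\end{equation}
where the sum is over the groups.
\end{theorem}

\begin{proof}
Every false rejection lies within a group, so $V=\sum_CV_C$. By Lemma~\ref{lem:det}(c),
\[
\frac{V}{\max(R,1)}\le\sum_C\one_{E_C}\,\frac{n_C-1}{n_C-1+O_C}.
\]
Apply Theorem~\ref{thm:main} to each term, using the function~(\ref{eq:A}) with $A=n_C-1$. Lemma~\ref{lem:moment} then gives~(\ref{eq:fdr}).
\end{proof}

The right side of~(\ref{eq:fdr}) depends only on the sizes of the groups. It involves neither the distances between the means nor the law of $S$.

\begin{corollary}
\label{cor:conj}
The Newman--Keuls procedure has $FDR\le\alpha$, at every level and for every spacing of the means, in each of the following cases.
\begin{enumerate}
\item[(a)] At most $k/2$ of the null hypotheses are true. In fact $FDR\le2\alpha m_0/k$ always holds.
\item[(b)] No three means are equal.
\item[(c)] There is at most one group.
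\item[(d)] $k\le4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every denominator in~(\ref{eq:fdr}) is at least $k$, and the numerators sum to $2m_0$. This proves (a). In case (b) the true null pairs are disjoint, so $m_0\le k/2$ and (a) applies. Case (c) follows from $n(n-1)\le n(n-2)+k$, which holds for $n\le k$. For $k\le4$, either (b) or (c) applies.
\end{proof}

\begin{corollary}
\label{cor:all}
For every vector of means,
\[
FDR\le\frac{k_0}{2\sqrt{k-1}}\,\alpha\le\frac{k}{2\sqrt{k-1}}\,\alpha .
\]
Consequently, the procedure run at level $2\alpha\sqrt{k-1}/k$ controls the FDR at level $\alpha$ for all means.
\end{corollary}

\begin{proof}
We have $n(n-2)+k=(n-1)^2+(k-1)\ge2(n-1)\sqrt{k-1}$. The term for $C$ in~(\ref{eq:fdr}) is therefore at most $n_C/(2\sqrt{k-1})$.
\end{proof}

The factor $k/(2\sqrt{k-1})$ is $1.25$ for five means and $5/3$ for ten. We do not expect it to be sharp.

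The main inequality also bounds the probability that the procedure makes discoveries and all of them are false.

\begin{corollary}
For every vector of means,
\[
P(V=R>0)\le\alpha\,m_0\Big/\binom k2 .
\]
\end{corollary}

\begin{proof}
If $V=R>0$, then some group $C$ is split, and Lemma~\ref{lem:det}(b) forces $O_C=0$. Apply Theorem~\ref{thm:main} with $g(o)=\one\{o=0\}$. Since $P(O^*_{n,k}=0)=\binom n2/\binom k2$, summing over the groups gives the claim.
\end{proof}

\section{Conclusions}

We studied the false discoveries of the Newman--Keuls procedure without assuming that the means are separated or that the variance is estimated accurately. Theorem~\ref{thm:main} shows that testing each range at level $\alpha$ charges a group of $n$ equal means at most $\alpha n/k$ for being split. This gives exact control of the grouped FDR for all means, and proves the Newman--Keuls conjecture in the cases of Corollary~\ref{cor:conj}.

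We have not proved the conjecture in general. For five means in groups of sizes three and two, the bound~(\ref{eq:fdr}) is $23\alpha/20$. The gap between Theorems~\ref{thm:group} and~\ref{thm:fdr} comes from Lemma~\ref{lem:det}(c). That bound allows one outlying observation to be rejected against its whole group, while each outside observation adds only one correct rejection. Theorem~\ref{thm:main} gives no information on how often this happens, and closing the gap appears to require such information.

\section{Appendix}

\subsection{Technical Results and Proofs}

We use two classical results. The first is Pr\'ekopa's theorem~\cite{prekopa}: marginals of log-concave densities are log-concave. The second is Anderson's inequality~\cite{anderson}, in the following form. If a random vector $W$ in $\mathbb R^d$ has an even, log-concave density and $B=-B$ is convex, then
\[
P(W+\delta\in B)\le P(W\in B)\qquad\text{for every }\delta\in\mathbb R^d .
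\]

\begin{lemma}
\label{lem:inside}
Let $C$ be a set of $n\ge2$ indices with equal means, and let $T$ be a set of $t\ge0$ indices disjoint from $C$. Then
\[
P\big(T\subseteq I_C,\ \rg(X_C)>q_{n+t}S\big)\le\alpha\,\frac{n(n-1)}{(n+t)(n+t-1)}=\alpha\,P(T\subseteq I^*_C).
\]
\end{lemma}

\begin{proof}
Subtracting a constant from all the means, we may assume that the means in $C$ are zero. Fix distinct $i,j\in C$ and put $L=(C\cup T)\setminus\{i,j\}$. Let $F_{ij}(X)$ be the event that
\[
X_i-X_j>q_{n+t}S\qquad\text{and}\qquad X_j<X_l<X_i\ \text{ for all } l\in L .
\]
Up to a null set, the event in the lemma is the disjoint union of the $n(n-1)$ events $F_{ij}(X)$.

Put $D=Z_i-Z_j$, $H=(Z_i+Z_j)/2$, and $W_l=Z_l-H$ for $l\in L$. Since $\mu_i=\mu_j=0$,
\[
F_{ij}(X)=\big\{D>q_{n+t}S,\ \ |W_l+\mu_l|<D/2\ \text{ for all } l\in L\big\}.
\]
Suppose that $L$ is nonempty, and condition on $S$ and on $D=d$. Because $S$ is independent of the errors, the conditional density of $(H,W)$ at $(h,w)$ is proportional to
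\[
f(h+d/2)\,f(h-d/2)\prod_{l\in L}f(w_l+h).
\]
This function is log-concave in $(h,w)$. Since $f$ is even, it is unchanged under $(h,w)\mapsto(-h,-w)$. By Pr\'ekopa's theorem, the conditional density of $W$ is even and log-concave.

Apply Anderson's inequality with $B=(-d/2,d/2)^L$ and $\delta=(\mu_l)_{l\in L}$. Integrating over $(D,S)$ gives
\[
P(F_{ij}(X))\le P(F_{ij}(Z)).
\]
If $L$ is empty, the two events coincide and the same inequality holds.

Now let $(i,j)$ range over all ordered pairs of distinct indices in $C\cup T$, and define $F_{ij}(Z)$ in the same way. These $(n+t)(n+t-1)$ events are disjoint, and by exchangeability they are equally likely. Up to a null set their union is $\{\rg(Z_{C\cup T})>q_{n+t}S\}$, which has probability $\alpha$ by~(\ref{eq:q}). Each of them therefore has probability $\alpha/\{(n+t)(n+t-1)\}$. Summing over the $n(n-1)$ ordered pairs in $C$ proves the inequality.

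Finally, $T\subseteq I^*_C$ holds exactly when the largest and the smallest errors in $C\cup T$ both belong to $C$. This has probability $n(n-1)/\{(n+t)(n+t-1)\}$.
\end{proof}

\begin{lemma}
\label{lem:moment}
For $2\le n\le k$ and $A\ge1$,
\[
E\Big(\frac{A}{A+O^*_{n,k}}\Big)\le\frac{An}{An+k-n}.
\]
For $A=1$ both sides equal $n/k$.
\end{lemma}

\begin{proof}
Let $0\le o\le k-n$. There are $o+1$ ways to divide $o$ outside elements between the two ends. The other $n-2$ elements of the subset are then chosen among $k-o-2$ inner positions. Hence
\[
P(O^*_{n,k}=o)=(o+1)\binom{k-o-2}{n-2}\Big/\binom kn=\frac nk\,(o+1)\,P(J=o),
\]
where
\[
P(J=o)=\binom{k-o-2}{n-2}\Big/\binom{k-1}{n-1}.
\]
The variable $J$ has the following interpretation. Choose $n-1$ of $k-1$ positions uniformly at random, and count the unchosen positions before the first chosen one. The chosen positions create $n$ exchangeable gaps whose lengths sum to $k-n$. Therefore $E(J)=(k-n)/n$.

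The function
\[
x\mapsto\frac{A(x+1)}{A+x}=A-\frac{A(A-1)}{A+x}
\]
is concave on $[0,\infty)$, and it is constant when $A=1$. Jensen's inequality gives
\[
E\Big(\frac{A}{A+O^*_{n,k}}\Big)=\frac nk\,E\Big(\frac{A(J+1)}{A+J}\Big)\le\frac nk\cdot\frac{Ak/n}{A+(k-n)/n}=\frac{An}{An+k-n},
\]
with equality when $A=1$.
\end{proof}

\end{document}
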